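\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Static Magnetic Geons in Force-Free Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a magnetic field of finite energy can be held in static equilibrium by its own gravity. We construct smooth, static, asymptotically flat solutions on $\R^4$ of the Einstein equations coupled to force-free electrodynamics. They have no horizon and no strut, and their stress-energy is that of the magnetic field alone. The current flows in a thin solid torus, or in any finite number of concentric ones. As the cross-section shrinks the mass tends to zero, while the lapse in the core tends to $1/\cosh\xi_*$, where $\xi_*$ is the positive root of $\xi=2\tanh\xi$.
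\end{abstract}

\maketitle

\section{Introduction}

This paper deals with self-gravitating magnetic fields in equilibrium. A Lorentzian metric $g$ and a $2$-form $F$ solve the Einstein equations coupled to force-free electrodynamics if
\begin{equation}\label{ein}
R_{ab}=2F_{ac}F_b{}^c-\tfrac12 g_{ab}F_{cd}F^{cd},
\end{equation}
\begin{equation}\label{ffe}
dF=0,\qquad F_{ab}J^b=0,\qquad\text{where } 4\pi J^a:=\nabla_bF^{ab}.
\end{equation}
Equations \eqref{ffe} describe a plasma that carries a current $J$ but has negligible inertia and pressure (see \cite{GJ}). The only source of gravity is therefore the electromagnetic field. We shall call a smooth, static, asymptotically flat solution on $\R\times\R^3$ with a nonzero, purely magnetic field a ``magnetic geon''.

The idea of a body made of electromagnetic field and bound by its own weight goes back to Wheeler \cite{Wh} in 1955. His geons, and the toroidal ones studied by Ernst \cite{Er}, are approximate and slowly leak radiation. Melvin \cite{Me} described an exact static bundle of magnetic flux held together by gravity, but it is an infinite cylinder and is not asymptotically flat. Thorne \cite{Th} considered closing such a bundle into a torus and argued that the torus collapses. Two classical obstructions stand in the way of an exact equilibrium of finite size. Without current, there is no static or strictly stationary Einstein--Maxwell soliton (see \cite{HO,SOS} and the references there). Without gravity, the virial theorem \cite{CF} excludes force-free fields of finite energy; see \cite{CC,Na} for sharper Liouville theorems.

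The known particle-like solutions use other kinds of matter. Examples are the Einstein--Yang--Mills solitons \cite{BM,SWYM} and boson stars \cite{BW}. The rigorous result closest to Wheeler's picture is due to Andr\'easson, Fajman and Thaller \cite{AFT}, who replace the field by a gas of photons and obtain static spherical shells. These constructions rely on spherical symmetry, which is not available for a regular magnetic field. Axisymmetric static bodies have been obtained by perturbing Newtonian ones \cite{AKR}, but in our problem the virial theorem leaves no flat solution to perturb. The gravitational field of a current loop was computed numerically in \cite{Fu}, with the current prescribed on a fixed wire.

Here we prove that magnetic geons exist. Thus neither obstruction survives when current and gravity are both present. To our knowledge, no smooth static asymptotically flat spacetime without horizon, with nonzero stress-energy of Maxwell form, was known before.

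Our solutions are thin rings, with a Beltrami field in the core and no current outside it. In Euclidean space such fields occur as vortex rings with swirl; see Turkington \cite{Tu}, Cao, Wan and Zhan \cite{CWZ} and Abe \cite{Ab}. There the ring is held in place by a uniform field at infinity. We have no external field, and the balance has a different origin. Outside the core, the radius of the circles of symmetry and the magnetic flux through them form a harmonic map into the hyperbolic plane (see, e.g., \cite{We}). If the core has width $\ep$, the surrounding annulus has conformal length about $\log\frac1\ep$. Across this annulus the map runs along a geodesic arc whose length $\xi$ does not tend to zero, although the field is weak at any fixed distance from the ring. We show that the net radial force is proportional, at leading order, to
\[
\xi\,(2\tanh\xi-\xi).
\]
For small $\xi$ this is the usual hoop force. It vanishes at exactly one positive value of $\xi$.

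The proof uses Schauder's theorem. As in Fraenkel's construction of thin vortex rings \cite{Fr}, the core is a perturbation of a radial planar profile. As in \cite{CWZ}, we work under an artificial bound containing a large constant $\Lambda$, which is then improved. The improvement is possible because we prescribe the flux through the ring and not its current. No linearization of the Einstein equations in the strong field region is needed.

In Section 2 we reduce the equations to a half-plane and state the results. Section 3 contains the construction for one ring. In Section 4 we treat several concentric rings.

\section{Main results}

We write $x=(r,z)\in\R^2$ and $\Pi=\{r>0\}$. We identify $x$ with $r+iz$ and put $\partial=\frac12(\partial_r-i\partial_z)$. The disc with center $x$ and radius $\rho$ is $B_\rho(x)$, and $B_\rho=B_\rho(0)$. The operators $\nabla$, $\dv$ and $\Delta$ are those of the Euclidean plane. A function on $\R^2$ is called \emph{even} if it is even in $r$ and in $z$. An even function may be regarded as an axisymmetric function on $\R^j$, on which the Laplacian acts as
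\[
\Delta_j=\partial_r^2+\frac{j-2}{r}\partial_r+\partial_z^2 .
\]

We begin with the reduction of \eqref{ein}--\eqref{ffe}. We look for solutions of the form
\begin{equation}\label{ans}
\begin{split}
g&=-N^2dt^2+X^2(d\varphi+\alpha)^2+e^{2\mu}(dr^2+dz^2),\\
F&=d\psi\wedge(d\varphi+\alpha)+b\,e^{2\mu}\,dr\wedge dz .
\end{split}
\end{equation}
Here $N>0$, $X>0$, $\mu$, $\psi$, $b$ are functions on $\Pi$, and $\alpha$ is a $1$-form on $\Pi$. The equation $dF=0$ holds automatically. Put
\[
W=NX,\qquad a=N/X,\qquad d\alpha=\sigma e^{2\mu}dr\wedge dz,\qquad I=Wb .
\]
Let $D$ be the connection of $e^{2\mu}(dr^2+dz^2)$. Use the orthonormal coframe $Ndt$, $e^\mu dr$, $e^\mu dz$, $X(d\varphi+\alpha)$, numbered from $0$ to $3$, and let $i,j\in\{1,2\}$. The standard formulas for warped products and circle bundles turn \eqref{ein} into
\begin{equation}\label{ric}
\begin{aligned}
W^{-1}D_i(WD_i\log N)&=X^{-2}|D\psi|^2+b^2,\\
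-W^{-1}D_i(WD_i\log X)+\tfrac12X^2\sigma^2&=X^{-2}|D\psi|^2-b^2,\\
(2NX^2)^{-1}\epsilon_{ij}D_j(NX^3\sigma)&=-2bX^{-1}\epsilon_{ij}D_j\psi,\\
-\Big(\frac{\Delta\mu}{e^{2\mu}}+\frac{X^2\sigma^2}{2}\Big)\delta_{ij}-\frac{D_iD_jN}{N}-\frac{D_iD_jX}{X}
&=\frac{2D_i\psi D_j\psi}{X^2}+\Big(b^2-\frac{|D\psi|^2}{X^2}\Big)\delta_{ij}.
\end{aligned}
\end{equation}
These are the $00$, $33$, $3i$ and $ij$ components; the others vanish identically.

The magnetic field $\mathbf B$ is the spatial Hodge dual of $F$. As a $1$-form it satisfies $N\mathbf B=a(\psi_zdr-\psi_rdz)+I(d\varphi+\alpha)$. The current is purely spatial and proportional to $\operatorname{curl}(N\mathbf B)$, so \eqref{ffe} holds whenever $d(N\mathbf B)$ is a multiple of $F$. If $I$ is locally a function of $\psi$, then $d(N\mathbf B)=I'(\psi)F$ is equivalent to the Grad--Shafranov equation
\begin{equation}\label{gs}
-\dv(a\nabla\psi)=e^{2\mu}\big(II'/W-I\sigma\big).
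\end{equation}

\begin{definition}
A \emph{profile} is a function $H\in C^\infty(\R)$ with $H=0$ on $(-\infty,0]$ and $H'>0$ on $(0,\infty)$. We write $f=HH'$ and $K(s)=\int_0^sH$.
\end{definition}

Let $\lambda>0$ and $m\ne0$ be constants. Let $U$ be a function on a closed disc in $\Pi$ that is negative on the boundary. Set
\begin{equation}\label{ThY}
\Theta=\lambda^2e^{2\mu}/W,\qquad Y=m^2/X^2,
\end{equation}
and, with $H,K,f$ evaluated at $U$ and extended by zero outside the disc,
\begin{equation}\label{src}
\begin{aligned}
S_1&=\Theta(2H^2+8YK^2),&S_2&=\Theta(H^2+8YK^2),\\
S_3&=m^{-1}\Theta(f+4YHK),\qquad&S_4&=\Theta(2H^2+12YK^2).
\end{aligned}
\end{equation}
Suppose that $mU-\psi$ is constant on the disc, and define $b$ and $\sigma$ by
\begin{equation}\label{bsig}
Wb=\lambda H(U),\qquad NX^3\sigma=-4\lambda mK(U).
\end{equation}
Then the third line of \eqref{ric} holds. The first two lines, equation \eqref{gs} and the trace of the last line are together equivalent to
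\begin{align}
\Delta W&=S_1,\label{eW}\\
\dv(W\nabla\log X)+a|\nabla\psi|^2&=S_2,\label{eX}\\
-\dv(a\nabla\psi)&=S_3,\label{epsi}\\
\Delta\mu&=\nabla\log N\cdot\nabla\log X-S_4/W.\label{emu}
\end{align}
The trace-free part of the last line is the equation $\Phi=0$, where
\begin{equation}\label{Phi}
\begin{split}
\Phi&:=N\partial^2X+X\partial^2N-2\partial\mu\,\partial W+2W(\partial\psi/X)^2\\
&\phantom{:}=\partial^2W-2\partial(\mu+\log X)\,\partial W+2W(\partial\log X)^2+2a(\partial\psi)^2 .
\end{split}
\end{equation}

\begin{definition}\label{geon}
A \emph{magnetic geon} is a $C^\infty$ solution $(g,F)$ of \eqref{ein}--\eqref{ffe} on $\R\times\R^3$ with the following properties. The metric is $-N^2dt^2$ plus a Riemannian metric on $\R^3$, where $N>0$ is a function on $\R^3$. The field $F$ is a nonzero $2$-form on $\R^3$. In Cartesian coordinates $\mathbf x$, with $g_0$ the Minkowski metric, the derivatives of each order $l\ge0$ of $g-g_0$ and of $F$ are $O(|\mathbf x|^{-3/4-l})$ and $O(|\mathbf x|^{-5/2-l})$ respectively.
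\end{definition}

We denote by $M$ the Komar mass, that is, $\frac1{4\pi}$ times the flux of the gradient of $N$ at infinity.

Given a profile, let $U_0$ be the radial solution of
\[
-\Delta U_0=f(U_0)\ \text{ in }\R^2,\qquad U_0(0)=1 .
\]
The function $\rho U_0'(\rho)$ is negative and nonincreasing for $\rho>0$. Hence $U_0$ vanishes at exactly one radius $R_0$. We fix $R=R_0+1$. Finally, $\xi_*=1.915\ldots$ is the unique positive root of $\xi=2\tanh\xi$.

The first theorem gives geons with one ring.

\begin{theorem}\label{thm1}
Let $H$ be a profile and let $p=(1,0)$. For every sufficiently small $\ep>0$ there is a magnetic geon of the form \eqref{ans} such that the following hold.
\begin{itemize}
\item[(i)] There are $\lambda,m>0$ such that $I=\lambda H\big(1+(\psi-\psi(p))/m\big)$ in $\Pi$, and $\operatorname{curl}(N\mathbf B)=I'(\psi)\mathbf B$ in $\R^3$.
\item[(ii)] The support of $J$ is the solid torus obtained by rotating the closure of a smooth simply connected domain $\Omega_\ep\subset B_{R\ep}(p)$. As $\ep\to0^+$,
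\[
1+\frac{\psi(p+\ep y)-\psi(p)}{m}\to U_0(y)\quad\text{in }C^1(\overline B_R),
\]
and $(\Omega_\ep-p)/\ep\to B_{R_0}$ in the Hausdorff distance.
\item[(iii)] $F_{ab}F^{ab}>0$ at every point.
\item[(iv)] As $\ep\to0^+$, the functions $N-1$, $X/r-1$, $\mu$ and $\psi$ tend to zero locally uniformly in $\overline\Pi\setminus\{p\}$, whereas
\[
N(p)\to\frac1{\cosh\xi_*},\qquad X(p)\to\cosh\xi_*,\qquad\psi(p)\to\sinh\xi_* .
\]
\item[(v)] $M\log\frac1\ep\to\frac\pi2\xi_*^2$ as $\ep\to0^+$.
\end{itemize}
\end{theorem}

\begin{remark}
The limits in (iv) and (v) do not depend on the profile. Seen from far away the geon is light compared with its radius, yet clocks in its core run slow by the factor $\cosh\xi_*\approx3.47$. Any other radius is obtained by scaling.
\end{remark}

\begin{remark}
Property (iii) is the condition of magnetic domination usually imposed in force-free electrodynamics. The toroidal flux through $\Omega_\ep$ is not zero, so $F$ has no single-valued Euler potentials in the core. Restrictions on closed poloidal field lines that rest on such potentials (cf.\ \cite{GJ}) do not apply.
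\end{remark}

The second theorem allows any number of rings, with arbitrary radii and directions of current.

\begin{theorem}\label{thm2}
Let $H$ be a profile, let $0<r_1<\dots<r_n$ and let $s_1,\dots,s_n\in\{\pm1\}$. Put $p_i=(r_i,0)$. For every sufficiently small $\ep>0$ there is a magnetic geon of the form \eqref{ans} such that the following hold.
\begin{itemize}
\item[(i)] The support of $J$ consists of $n$ solid tori. Their cross-sections $\Omega_{\ep,i}$ satisfy $(\Omega_{\ep,i}-p_i)/\ep\to B_{R_0}$ as $\ep\to0^+$.
\item[(ii)] $N(p_i)\to1/\cosh\xi_*$, $X(p_i)\to r_i\cosh\xi_*$ and $\psi(p_i)\to s_ir_i\sinh\xi_*$ for each $i$.
\item[(iii)] $M\log\frac1\ep\to\frac\pi2\xi_*^2(r_1+\dots+r_n)$.
\end{itemize}
\end{theorem}

\begin{remark}
Unlike Wheeler's geons, ours are not source-free. By the results quoted in the introduction, a static geon cannot be. They do solve the source-free Einstein--Maxwell equations outside the thin tori. We make no claim about their stability.
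\end{remark}

\section{Geons with a Single Ring}

This section is devoted to Theorem \ref{thm1}. We start with three linear lemmas. Put
\[
L=\log\frac1\ep,\qquad\rho=|x-p|,\qquad d(x)=\ep+\operatorname{dist}\big(x,\{(\pm1,0)\}\big),
\]
and $B=B_{1/4}(p)$, $B'=B_{1/2}(p)$. If $\omega$ is supported in $B_R$, we write $\omega^\ep(x)=\ep^{-2}\omega((x-p)/\ep)$. The parameter $\ep$ is always assumed small, and no constant depends on it.

Let $|u|_l(x)$ be the $C^{l,1/2}(B_{1/2})$ norm of $y\mapsto u(x+d(x)y)$. For even functions $u$ and $G$, with $u\to0$ at infinity, define
\[
\|u\|_\gamma=\sup_x\,(1+|x|)^\gamma\,d\,|\nabla u|_1,\qquad
[G]_\gamma=\sup_x\,(1+|x|)^\gamma\,d^2\,|G|_0+\int_B|G| .
\]
We omit the index when $\gamma=3/4$. Integration from infinity gives
\begin{equation}\label{sup}
|u|\le C\|u\|_\gamma(1+|x|)^{-\gamma}\big(1+\log_+\tfrac1d\big).
\end{equation}
Since $\int_Bd^{-2}\le CL$, and since $u_r/r=\int_0^1u_{rr}(sr,z)\,ds$ near the axis, we also have
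\begin{equation}\label{prod}
[u_r/r]_\gamma\le C\|u\|_\gamma,\qquad[\nabla u_1\cdot\nabla u_2]_\gamma\le CL\|u_1\|_\gamma\|u_2\| .
\end{equation}

\begin{lemma}\label{lin}
Let $(j,\gamma)$ be $(3,\frac34)$, $(4,\frac34)$ or $(5,\frac52)$, and let $[G]_\gamma<\infty$. Then $\Delta_ju=G$ has a unique even solution that vanishes at infinity. It satisfies $\|u\|_\gamma\le C_0[G]_\gamma$ with an absolute constant $C_0$, and $u\ge0$ if $G\le0$.

If $[G]<\infty$, the logarithmic potential $u=\frac1{2\pi}\log|\cdot|*G$ satisfies $|\nabla u|\le C[G]/d$ in $\R^2$, and $u=\frac1{2\pi}(\int_{\R^2}G)\log|x|+o(1)$ at infinity.
\end{lemma}

\begin{proof}
We have $\|G\|_{L^1(\R^2)}\le C[G]_\gamma$. Splitting the next integral at $|x-y|=d(x)/2$, we obtain
\begin{equation}\label{riesz}
\int_{\R^2}\frac{|G(y)|}{|x-y|}\,dy\le\frac{C[G]_\gamma}{d(x)} .
\end{equation}
Together with the decay of $G$, this proves the second assertion.

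For the first, $u$ must be the Newtonian potential of $G$ in $\R^j$, which gives uniqueness and the sign. With a fixed even cutoff write $G=G_1+G_2$, where in $\Pi$ the function $G_1$ is supported in $B$ and $G_2$ vanishes on $B_{1/8}(p)$. Let $u_1,u_2$ be their potentials.

The function $G_2$ is bounded by $C[G]_\gamma$ in the usual weighted H\"older space with decay $|x|^{-2-\gamma}$. Since $0<\gamma<j-2$, we get $|u_2|\le C[G]_\gamma(1+|x|)^{-\gamma}$, and Schauder estimates bound $\|u_2\|_\gamma$.

The gradient of the Newtonian kernel, integrated over the rotation orbit of $y\in B$, is at most $C/|x-y|$ for $x\in\Pi$. Thus $|\nabla u_1|\le C[G]_\gamma/d$ by \eqref{riesz}. Away from the orbit of $B$, the function $u_1$ is harmonic and bounded by $C[G]_\gamma(1+|x|)^{2-j}$. Schauder estimates for $u_1-u_1(x)$ at scale $d(x)$ now bound $\|u_1\|_\gamma$.
\end{proof}

The next lemma says that the gradients we shall meet are almost radial about $p$. Let $\Gamma(y)=\frac1{2\pi}\log\frac1{|y|}$.

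\begin{lemma}\label{rad}
Let $u\in C^2(\overline{B'})$, and let $\omega$ be bounded and supported in $B_R$. Suppose that
\[
|\nabla u|\le\frac Ad,\qquad|\Delta u+\omega^\ep|\le A\Big(\frac1{Ld^2}+\frac1d\Big)\qquad\text{in }B'.
\]
Put $Q(\rho)=\frac1{2\pi}\int_{B_\rho(p)}\Delta u$. Then, for $2R\ep\le\rho\le1/4$,
\begin{equation}\label{rad1}
\Big|\nabla u-Q(\rho)\frac{x-p}{\rho^2}\Big|\le CA\Big(\frac1{L\rho}+|\log\rho|\Big)+\frac{C\ep\|\omega\|_\infty}{\rho^2},
\end{equation}
and, for $|y|\le2R$,
\begin{equation}\label{rad2}
|\ep\nabla u(p+\ep y)-\nabla(\Gamma*\omega)(y)|\le CA/L .
\end{equation}
\end{lemma}

\begin{proof}
Move $p$ to the origin. For $x\in\overline B$ the Cauchy--Pompeiu formula gives
\[
\partial u(x)=\frac1{4\pi}\int_{B'}\frac{\Delta u(\zeta)}{x-\zeta}\,d^2\zeta+O(A).
\]
Subtracting $Q(\rho)/(2x)$ replaces the kernel $(x-\zeta)^{-1}$ by $(x-\zeta)^{-1}-x^{-1}\mathbf 1_{\{|\zeta|<\rho\}}$. The modulus of this kernel is at most $\min\{1,|\zeta|/\rho\}/|x-\zeta|$. Its integrals over $B'$ against $|\zeta|^{-2}$, $|\zeta|^{-1}$ and $|\omega^\ep|$ are at most $C/\rho$, $C|\log\rho|$ and $C\ep\|\omega\|_\infty/\rho^2$. This proves \eqref{rad1}.

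If $|x|\le2R\ep$, the integrals of $|x-\zeta|^{-1}$ against $d^{-2}$ and $d^{-1}$ are at most $C/\ep$ and $CL$. This proves \eqref{rad2}.
\end{proof}

For $\omega\in C(\overline B_R)$, extended by zero, define
\[
\mathcal T\omega(y)=\Gamma*\omega(y)-\Gamma*\omega(0)-y\cdot\nabla(\Gamma*\omega)(0).
\]
Then $U_0=1+\mathcal Tf(U_0)$. Subtracting the affine part removes all degeneracy from this equation, whatever the profile.

\begin{lemma}\label{nondeg}
The operator $\mathcal L\phi=\phi-\mathcal T(f'(U_0)\phi)$ is invertible on $C(\overline B_R)$ and on $\Lip(\overline B_R)$.
\end{lemma}

\begin{proof}
The operator $\mathcal T$ is bounded from $C(\overline B_R)$ to $C^{1,1/2}(\overline B_R)$. By the Fredholm alternative it suffices to prove injectivity. If $\mathcal L\phi=0$, then $\phi$ extends to a solution of $-\Delta\phi=f'(U_0)\phi$ in $\R^2$. It grows at most linearly, and $\phi(0)=0$, $\nabla\phi(0)=0$.

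A regular Fourier mode of order $0$ or $1$ is determined by its value or its slope at the origin. So these modes vanish. Let $\phi_l(\rho)$ be a mode of order $l\ge2$. The function $q=-U_0'$ is a positive solution of the equation for order $1$. Hence $\theta=\phi_l/q$ satisfies
\[
(\rho q^2\theta')'=(l^2-1)\rho^{-1}q^2\theta .
\]
Moreover $\theta=O(\rho^{l-1})$ at $0$ and $\theta=O(\rho^{1-l})$ at infinity. The maximum principle gives $\theta=0$.
\end{proof}

We now set up the fixed point problem. Let $\Lambda>1$. The admissible class $\mathcal A_{\ep,\Lambda}$ consists of the tuples $(U,E,Y,\eta,v,k)$ in which $U,E,Y$ are Lipschitz functions on $\overline B_R$, even in $y_2$, the function $v$ is even on $\R^2$ and vanishes at infinity, $\eta$ and $k$ are numbers, and
\begin{equation}\label{class}
\begin{gathered}
\|U-U_0\|_{\Lip}\le L^{-1/2},\qquad\|E-1\|_{\Lip}+\|Y\|_{\Lip}\le L^{-3/4},\qquad Y\ge0,\\
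0\le\eta\le L^{-3/2},\qquad v\ge-1,\qquad\|v\|\le\Lambda/L,\qquad\sinh1\le k\le\sinh3 .
\end{gathered}
\end{equation}
This set is convex, and it is compact for uniform convergence. In the end $\eta E^\ep$ will be the function $\Theta$ of \eqref{ThY}, and $k$ will be $\psi(p)$. From now on $C$, $O(\cdot)$ and $o(1)$ may depend on $\Lambda$, but they are uniform on $\mathcal A_{\ep,\Lambda}$.

Fix an element of $\mathcal A_{\ep,\Lambda}$. With $H,K,f$ evaluated at $U$, put
\begin{equation}\label{src2}
\begin{aligned}
S_1&=\eta\big(E(2H^2+8YK^2)\big)^\ep,&S_2&=\eta\big(E(H^2+8YK^2)\big)^\ep,\\
S_4&=\eta\big(E(2H^2+12YK^2)\big)^\ep,\qquad&\omega&=E(f+4YHK).
\end{aligned}
\end{equation}
Since $U<0$ near $\partial B_R$, these functions are Lipschitz and compactly supported. They are nonnegative, and $\kappa:=\frac1{2\pi}\int\omega$ lies between two positive constants. Right-hand sides of equations for $\Delta_j$ that are given on $\Pi$ will always be extended evenly.

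Let $w$ be the solution of $\Delta_4w=S_1/r$ from Lemma \ref{lin}, and set
\[
W=r(1+w),\qquad X=re^v,\qquad N=W/X,\qquad\ell=\log(1+w),\qquad h=\ell-2v .
\]
Then $\Delta W=S_1$ in $\Pi$ and $a=e^h/r$. By Lemma \ref{lin} and \eqref{sup},
\begin{equation}\label{west}
\|w\|+\|\ell\|\le C\eta,\qquad|w|\le CL^{-1/2},\qquad\|h\|\le C/L,\qquad|h|\le C.
\end{equation}

We describe $v$ near $p$ in a logarithmic variable. Define $\tau$ by $\rho=\ep^\tau/4$, and put
\[
V(\tau)=v\big(1+\ep^\tau/4,\,0\big)\quad(0\le\tau\le1),\qquad Z=\int_0^1e^{2V}d\tau .
\]
By \eqref{class} we have $|V'|\le C$, $V(0)=O(1/L)$ and $Z\ge e^{-2}$. Also $v=V(\tau)+O(1/L)$ on the whole circle $\rho=\ep^\tau/4$. We call $\mathcal N=\{L\ep\le\rho\le L^{-2}\}$ the neck. It corresponds to all $\tau\in[0,1]$ outside a set of measure $o(1)$, and
\begin{equation}\label{offneck}
\int_{B\setminus\mathcal N}d^{-2}=O(\log L).
\end{equation}

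The coefficient $a$ changes by an amount of order one across the neck. The equation for the flux can nevertheless be solved with uniform bounds.

\begin{lemma}\label{flux}
There is a unique even $\chi$ with $\|\chi\|_{5/2}<\infty$ such that $\Psi=r^2\chi$ solves
\begin{equation}\label{Psi}
-\dv(a\nabla\Psi)=a(p)\,\omega^\ep\quad\text{in }\Pi .
\end{equation}
It satisfies $\chi>0$ and $\|\chi\|_{5/2}\le C$. Moreover
\begin{align}
\nabla\Psi&=-\kappa a(p)e^{2V(\tau)}\frac{x-p}{\rho^2}+O\big(L^{-1/2}\rho^{-1}\big)&&\text{in }\mathcal N,\label{Pneck}\\
\ep\nabla\Psi(p+\ep y)&=\nabla(\Gamma*\omega)(y)+O(1/L)&&\text{for }|y|\le2R.\label{Pcore}
\end{align}
\end{lemma}

\begin{proof}
In terms of $\chi$, equation \eqref{Psi} reads
\begin{equation}\label{chi}
\Delta_5\chi+T\chi=-\frac{a(p)\omega^\ep}{re^h},\qquad T\chi:=\nabla h\cdot\nabla\chi+\frac{2h_r}{r}\chi .
\end{equation}
For fixed $\ep$, the operator $T$ is of lower order and its coefficients decay faster than the scaling rate. It is therefore a compact perturbation of the isomorphism $\Delta_5$ of Lemma \ref{lin}. The function $r^2\chi$ vanishes on the axis and at infinity. So the maximum principle in $\Pi$ gives uniqueness, hence existence, and also $\chi\ge0$. The strong maximum principle for \eqref{chi} in $\R^5$ gives $\chi>0$.

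Put $A=1+\|\chi\|_{5/2}$. In $B'$ we have $|\nabla\Psi|\le CA/d$ and $|\nabla\log a|\le C(1+1/(Ld))$. In particular $a(p)/a=1+O(1/L)$ on $B_{R\ep}(p)$. Since
\[
\Delta\Psi=-\nabla\log a\cdot\nabla\Psi-\frac{a(p)}{a}\omega^\ep,
\]
Lemma \ref{rad} applies to $\Psi$ with constant $CA$.

For $2R\ep\le\rho\le1/4$, the flux of $a\nabla\Psi$ through $\partial B_\rho(p)$ equals $-2\pi\kappa a(p)$. The oscillation of $\log a$ on this circle is $O(1/L+\rho)$. Hence $Q(\rho)=-\kappa a(p)/a(x)+O(A(1/L+\rho))$ for every $x$ on the circle, and \eqref{rad1} gives
\begin{equation}\label{Pgrad}
\Big|\nabla\Psi+\kappa\frac{a(p)}{a(x)}\frac{x-p}{\rho^2}\Big|\le CA\Big(\frac1{L\rho}+|\log\rho|\Big)+\frac{C\ep\|\omega\|_\infty}{\rho^2}.
\end{equation}
Using $|\nabla\Psi|\le CA/d$ for $\rho<2R\ep$, we find $\int_B|\nabla\Psi|/d\le C(L+A)$. By \eqref{sup} the same bound holds for $\int_B(|\nabla\chi|+|\chi|)/d$. Since $\|h\|\le C/L$, it follows that $\int_B|T\chi|\le C+CA/L$. The supremum in $[T\chi]_{5/2}$ is at most $CA/L$.

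Lemma \ref{lin} applied to \eqref{chi} now gives $A\le C+CA/L$. Thus $A\le C$. Then \eqref{Pcore} follows from \eqref{rad2}. Finally, \eqref{Pneck} follows from \eqref{Pgrad}, because $1/a=e^{2V(\tau)}+O(L^{-1/2})$ in $\mathcal N$.
\end{proof}

We normalize the flux by setting
\[
m=k/\Psi(p),\qquad\psi=m\Psi,\qquad P(\tau)=\frac{k^2}{Z^2}\int_\tau^1e^{2V}.
\]

\begin{lemma}\label{energy}
We have $C^{-1}\le Lm\le C$. Uniformly for $\rho=\ep^\tau/4$ with $0\le\tau\le1$,
\begin{equation}\label{en}
L\int_{B_\rho(p)}\frac{|\nabla\psi|^2}{X^2}=2\pi P(\tau)+o(1).
\end{equation}
Furthermore $L\big[\,|\nabla\psi|^2/X^2\big]\le2\pi e^2\sinh^23+o(1)$.
\end{lemma}

\begin{proof}
Integrate $\nabla\Psi$ along a radius of $B$. On $\partial B$ we have $\Psi=O(1)$, and the part of the radius outside $\mathcal N$ contributes $O(\log L)$. Since $d\rho/\rho=-L\,d\tau$, formula \eqref{Pneck} yields
\begin{equation}\label{Pp}
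\Psi(p)=\kappa a(p)LZ\,(1+o(1)).
\end{equation}
This gives the bounds on $m$. It also gives $L\rho|\nabla\psi|/X=ke^{V(\tau)}/Z+o(1)$ in $\mathcal N$. Elsewhere in $B$ we use $|\nabla\psi|\le C/(Ld)$ and \eqref{offneck}. Integration proves \eqref{en}.

Next,
\[
|\nabla\psi|^2/X^2=m^2e^{-2v}\big((r\chi_r+2\chi)^2+r^2\chi_z^2\big),
\]
so the supremum in the norm of this function is $O(L^{-2})$. Its integral over $B$ is given by \eqref{en} with $P(0)=k^2/Z\le e^2\sinh^23$.
\end{proof}

The leading constant in the last bound does not depend on $\Lambda$. This is what closes the argument.

Let $\tilde v$ be the solution, given by Lemma \ref{lin}, of
\begin{equation}\label{vt}
\Delta_3\tilde v=-\frac{|\nabla\psi|^2}{X^2}+G_1,\qquad G_1=\frac{S_2}{W}-\frac{\ell_r}{r}-\nabla\ell\cdot\nabla v .
\end{equation}
Let $\mu$ be the logarithmic potential solving
\begin{equation}\label{mut}
\Delta\mu=-\frac{v_r}{r}-|\nabla v|^2+G_2,\qquad G_2=-\frac{S_4}{W}+\frac{\ell_r}{r}+\nabla\ell\cdot\nabla v .
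\end{equation}
Equation \eqref{mut} is \eqref{emu}, and \eqref{vt} is \eqref{eX} when $\tilde v=v$. By \eqref{prod}, \eqref{west} and Lemma \ref{lin},
\begin{equation}\label{G12}
[G_1]+[G_2]\le C\eta,\qquad[\Delta\mu]\le C/L,\qquad|\nabla\mu|\le C/(Ld).
\end{equation}
Define $\Phi$ by \eqref{Phi}, and put
\[
c=\operatorname{Re}\frac1i\oint_{\partial B}\Phi\,dx,\qquad\vartheta=\ep\Psi_r(p),\qquad
U^\sharp(y)=1+\Psi(p+\ep y)-\Psi(p)-\vartheta y_1 .
\]
The number $c$ measures the radial force on the ring. Note that $\Psi_z(p)=0$ by symmetry. The remaining components of our map are
\[
\tilde U=U-\mathcal L^{-1}(U-U^\sharp),\qquad
\tilde E(y)=\frac{(e^{2\mu}/W)(p+\ep y)}{(e^{2\mu}/W)(p)},\qquad
\tilde Y(y)=\frac{m^2}{X(p+\ep y)^2},
\]
the number $\tilde\eta=a(p)m^2$, and the point $\tilde k$ of $[\sinh1,\sinh3]$ nearest to $k-c$.

\begin{proposition}\label{fix}
Let $\Lambda=2\pi e^2C_0\sinh^23+1$. For all small $\ep$, the map
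\[
(U,E,Y,\eta,v,k)\mapsto(\tilde U,\tilde E,\tilde Y,\tilde\eta,\tilde v,\tilde k)
\]
has a fixed point in $\mathcal A_{\ep,\Lambda}$.
\end{proposition}

\begin{proof}
All symmetries are preserved. We check \eqref{class} for the image. By Lemmas \ref{lin} and \ref{energy} and by \eqref{G12},
\[
L\|\tilde v\|\le2\pi e^2C_0\sinh^23+o(1)\le\Lambda .
\]
The first term on the right of \eqref{vt} contributes a nonnegative function to $\tilde v$. The second contributes $O(L\eta)=O(L^{-1/2})$. So $\tilde v\ge-1$.

By \eqref{west} and \eqref{G12}, $\|\tilde E-1\|_{\Lip}=O(1/L)$. Both $\tilde Y$ and $\tilde\eta$ are nonnegative, and $\|\tilde Y\|_{\Lip}+\tilde\eta=O(L^{-2})$.

By \eqref{Pcore}, $U^\sharp=1+\mathcal T\omega+O(1/L)$ in the Lipschitz norm. Taylor's formula and \eqref{class} give, uniformly,
\[
\omega=f(U_0)+f'(U_0)(U-U_0)+O(L^{-3/4}).
\]
Hence $U-U^\sharp=\mathcal L(U-U_0)+O(L^{-3/4})$ in the Lipschitz norm. Lemma \ref{nondeg} gives $\|\tilde U-U_0\|_{\Lip}\le CL^{-3/4}\le L^{-1/2}$.

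For continuity, fix $\ep$ and take a uniformly convergent sequence in $\mathcal A_{\ep,\Lambda}$. The functions $v$ then converge in $C^2_{\rm loc}$. The corresponding $w$, $\chi$ and $\tilde v$ are bounded in their weighted norms. Subsequences therefore converge, uniformly and in $C^2_{\rm loc}$, to solutions of the limiting linear problems. These solutions are unique, so the whole sequences converge. By dominated convergence $\mu$ converges in $C^1_{\rm loc}$. Thus $m$, $c$ and all components of the image converge. Schauder's theorem applies.
\end{proof}

For the rest of the section we choose a fixed point for each small $\ep$. Then $v=\tilde v$, $U=U^\sharp$ and $\eta=a(p)m^2=O(L^{-2})$. We regard $U$ also as a function of $x=p+\ep y$, and define $\lambda>0$ by
\[
\lambda^2=\eta\,\ep^{-2}W(p)e^{-2\mu(p)} .
\]
With this choice \eqref{src2} agrees with \eqref{ThY}--\eqref{src}, and $ma(p)\omega^\ep=S_3$. So \eqref{eW}--\eqref{emu} hold. It remains to show that $\vartheta=0$ and $\Phi=0$. We first compute the force.

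\begin{lemma}\label{force}
Define $\xi\in[1,3]$ by $k=\sinh\xi$. As $\ep\to0^+$,
\begin{equation}\label{Vlim}
e^{V(\tau)}=\frac{\cosh\xi}{\cosh(\xi(1-\tau))}+o(1)\quad\text{uniformly on }[0,1],
\end{equation}
\begin{equation}\label{ints}
L\int_B\frac{|\nabla\psi|^2}{X^2}=2\pi\xi\tanh\xi+o(1),\qquad L\int_B|\nabla v|^2=2\pi\xi(\xi-\tanh\xi)+o(1),
\end{equation}
and
\begin{equation}\label{clim}
Lc=\pi\xi(\xi-2\tanh\xi)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{vt},
\begin{equation}\label{Dv}
\Delta v=-\frac{v_r}{r}-\frac{|\nabla\psi|^2}{X^2}+G_1,\qquad[G_1]=O(L^{-2}).
\end{equation}
So Lemma \ref{rad} applies to $u=Lv$, with $\omega=0$ and $A\le C$. Since $L\int_{B_\rho(p)}|v_r|=O(\rho)$, formula \eqref{en} gives $Q(\rho)=-P(\tau)+o(1)$ in $\mathcal N$. Therefore
\[
L\nabla v=-P(\tau)\frac{x-p}{\rho^2}+o(1/\rho)\quad\text{in }\mathcal N .
\]
Outside the neck we use $L|\nabla v|\le\Lambda/d$ and \eqref{offneck}. This gives
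\begin{equation}\label{VP}
V(\tau)=\int_0^\tau P+o(1),\qquad L\int_B|\nabla v|^2=2\pi\int_0^1P^2+o(1).
\end{equation}

Every sequence $\ep\to0^+$ has a subsequence along which $k$ converges and $V$ converges uniformly. We keep the same letters for the limits. By \eqref{VP} they satisfy $V'=P$ and $V(0)=0$, that is,
\[
-V''=(k/Z)^2e^{2V},\qquad V(0)=0,\qquad V'(1)=0 .
\]
Put $\beta=ke^{V(1)}/Z$. Solving the initial value problem at $\tau=1$ gives
\[
e^{V(\tau)}=\frac{\beta Z}{k\cosh(\beta(1-\tau))} .
\]
The condition $V(0)=0$ says that $\beta Z/k=\cosh\beta$. Then $Z=\int_0^1e^{2V}=\beta^{-1}\sinh\beta\cosh\beta$. Hence $k=\sinh\beta$, so $\beta=\xi$ and $P(\tau)=\xi\tanh(\xi(1-\tau))$. This proves \eqref{Vlim}. With \eqref{en} and \eqref{VP} it also proves \eqref{ints}.

On $\partial B$ the gradients of $v$, $\mu$ and $\psi$ are $O(1/L)$, while $w$ and its first two derivatives are $O(L^{-2})$. Insert $\partial W=\frac12+O(L^{-2})$ and $\partial\log X=\frac1{2r}+\partial v$ in the second line of \eqref{Phi}. The result is
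\[
\Phi=\partial v-\partial\mu+O(L^{-2})\quad\text{on }\partial B .
\]
By Green's formula, \eqref{Dv} and \eqref{mut},
\[
c=\frac12\int_B\Delta(v-\mu)+O(L^{-2})=\frac12\int_B\Big(|\nabla v|^2-\frac{|\nabla\psi|^2}{X^2}\Big)+O(L^{-2}).
\]
Now \eqref{clim} follows from \eqref{ints}.
\end{proof}

\begin{proposition}\label{bal}
For all small $\ep$ we have $c=0$. Moreover $\xi\to\xi_*$ as $\ep\to0^+$.
\end{proposition}

\begin{proof}
We have $1<2\tanh1$ and $3>2\tanh3$. If $k=\sinh1$, then $c<0$ by \eqref{clim}, and so $\tilde k>k$. If $k=\sinh3$, then $c>0$ and $\tilde k<k$. Since $\tilde k=k$, the point $k$ is interior, and this forces $c=0$. The limit follows from \eqref{clim}.
\end{proof}

We next recover the remaining Einstein equation. The tool is a form of the Bianchi identity that is valid whether or not $mU-\psi$ is constant.

\begin{lemma}\label{bianchi}
In the sense of distributions on $\Pi$, $\bar\partial\Phi=S_3\,\partial(mU-\psi)$.
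\end{lemma}

\begin{proof}
Write $u=\log X$. For real functions $q$ and $\phi$,
\[
4\bar\partial\big(q(\partial\phi)^2\big)=2\partial\phi\,\dv(q\nabla\phi)-|\nabla\phi|^2\partial q .
\]
Apply this to $(W,u)$ and to $(a,\psi)$. Using \eqref{eX}, \eqref{epsi} and $\partial a=a(\partial W/W-2\partial u)$, we get
\[
4\bar\partial\big(2W(\partial u)^2+2a(\partial\psi)^2\big)=4S_2\partial u-4S_3\partial\psi-2\Big(|\nabla u|^2+\frac{|\nabla\psi|^2}{X^2}\Big)\partial W .
\]
Equations \eqref{eX} and \eqref{emu} also give
\[
\Delta(\mu+u)=-|\nabla u|^2-\frac{|\nabla\psi|^2}{X^2}+\frac{S_2-S_4}{W}.
\]
Combining these with \eqref{eW} and \eqref{Phi}, we obtain
\begin{equation}\label{dbar}
4\bar\partial\Phi=\partial S_1-2S_1\partial\mu+(4S_2-2S_1)\partial u+2(S_4-S_2)\frac{\partial W}{W}-4S_3\partial\psi .
\end{equation}
On the other hand, \eqref{ThY} and \eqref{src} give
\[
\partial S_1=S_1\Big(2\partial\mu-\frac{\partial W}{W}\Big)-16\Theta YK^2\partial u+4mS_3\partial U ,
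\]
as well as $4S_2-2S_1=16\Theta YK^2$ and $2(S_4-S_2)=S_1$. Substitution in \eqref{dbar} proves the lemma.
\end{proof}

\begin{proposition}\label{rest}
We have $\vartheta=0$ and $\Phi\equiv0$. Moreover $\mu=O(|x|^{-3/4})$ at infinity, and $\mu=v$ on the axis $r=0$.
\end{proposition}

\begin{proof}
Since $U=U^\sharp$, we have $\partial(mU-\psi)=-m\vartheta/(2\ep)$. By Proposition \ref{bal} and Lemma \ref{bianchi},
\[
0=c=2\operatorname{Re}\int_B\bar\partial\Phi=-\frac\vartheta\ep\int_BmS_3 .
\]
The last integral is positive. So $\vartheta=0$, and $\Phi$ is holomorphic in $\Pi$.

The first line of \eqref{Phi} defines a continuous function on all of $\R^2$, because $\psi=mr^2\chi$ and $X=re^v$. It satisfies $\Phi(-r,z)=-\overline{\Phi(r,z)}$. By Morera's theorem $\Phi$ is entire. The weighted bounds on $v,w,\chi$, together with $\nabla\mu=O(|x|^{-1})$, give
\[
\Phi=-\partial\mu+O(|x|^{-7/4})\quad\text{at infinity}.
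\]
Hence $\Phi\equiv0$ by Liouville's theorem, and then $\nabla\mu=O(|x|^{-7/4})$. The logarithmic term in Lemma \ref{lin} must therefore be absent. It follows that $\mu=O(|x|^{-3/4})$.

On the axis we have $X=W=0$, $\partial^2X=-\frac i2e^vv_z$, $\partial W=\frac12Ne^v$ and $\partial\mu=-\frac i2\mu_z$. Thus $0=\Phi=\frac i2Ne^v(\mu-v)_z$ there. Both $\mu$ and $v$ vanish at infinity, so $\mu=v$ on the axis.
\end{proof}

Let $\Omega_\ep=\{x\in B_{R\ep}(p):U>0\}$. In the variable $y$, the function $U$ is $C^1$-close to $U_0$, and $U_0'<0$ away from the origin. So $\Omega_\ep$ is star-shaped about $p$, the gradient of $\psi$ does not vanish on $\partial\Omega_\ep$, and $(\Omega_\ep-p)/\ep\to B_{R_0}$.

\begin{lemma}\label{reg}
The functions $w,v,\chi,\mu$ are smooth. At infinity each derivative improves their decay by one power of $|x|$. The function $\psi$ has no critical point in $\Pi\setminus\Omega_\ep$.
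\end{lemma}

\begin{proof}
Since $U=1+(\psi-\psi(p))/m$, the sources \eqref{src} are smooth functions of $r,w,v,\chi,\mu$, with compact support in $B_{R\ep}(p)$. Suppose that the four functions are in $C^{l,1/2}_{\rm loc}$; this is true for $l=2$. The equation $\Delta_4w=S_1/r$ gives $w\in C^{l+2,1/2}_{\rm loc}$. Then \eqref{vt} gives $v\in C^{l+1,1/2}_{\rm loc}$. After that, \eqref{chi} and \eqref{mut} give the same for $\chi$ and $\mu$. The same induction with rescaled Schauder estimates gives the decay.

Suppose that $\nabla\psi(x_0)=0$ with $x_0\in\Pi\setminus\overline\Omega_\ep$, and put $\psi_0=\psi(x_0)>0$. The set $\{\psi>\psi_0\}$ has compact closure in $\Pi$. By the maximum principle each of its components meets $\Omega_\ep$. The maximum principle also shows that $\psi_0$ is smaller than the constant value of $\psi$ on $\partial\Omega_\ep$. Hence $\{\psi>\psi_0\}$ contains $\Omega_\ep$ and is connected.

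By unique continuation $\psi$ is not constant near $x_0$. By the Hartman--Wintner theorem \cite{HW}, the level set through $x_0$ divides a neighborhood of $x_0$ into at least four sectors, in which $\psi-\psi_0$ has alternating signs. Join two positive sectors inside $\{\psi>\psi_0\}$. This produces a Jordan curve in $\Pi$ through $x_0$ on which $\psi\ge\psi_0$, and which encloses points of a negative sector. That contradicts the minimum principle, since $-\dv(a\nabla\psi)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Define $b$ and $\sigma$ by \eqref{bsig}, and put
\[
\alpha=-\Big(\int_r^\infty(\sigma e^{2\mu})(r',z)\,dr'\Big)dz .
\]
Then $d\alpha=\sigma e^{2\mu}dr\wedge dz$. The coefficient of $\alpha$ does not depend on $r$ near the axis, so $\alpha$ is a smooth compactly supported $1$-form on $\R^3$. By Proposition \ref{rest}, $mU-\psi$ is constant and $\Phi=0$. As shown in Section 2, the pair \eqref{ans} then solves \eqref{ein}--\eqref{ffe} for $r>0$.

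We check smoothness on the axis. The form $r^2d\varphi$ is smooth on $\R^3$, and so is every smooth function of $(r,z)$ that is even in $r$. We have
\[
X^2d\varphi^2+e^{2\mu}(dr^2+dz^2)=e^{2\mu}|d\mathbf x|^2+\frac{e^{2v}-e^{2\mu}}{r^2}\,(r^2d\varphi)^2 .
\]
The quotient is smooth and even because $\mu=v$ on the axis. The terms $2e^{2v}(r^2d\varphi)\,\alpha$ and $X^2\alpha^2$ are smooth and vanish on the axis. The lapse $N=(1+w)e^{-v}$ is smooth and positive. Finally $d\psi\wedge d\varphi=d(m\chi\,r^2d\varphi)$ is smooth. So $(g,F)$ is a smooth solution on $\R\times\R^3$. Lemma \ref{reg} gives the decay required in Definition \ref{geon}.

By the maximum principle, $\psi<\psi(p)-m$ outside $B_{R\ep}(p)$. Hence the formula for $I$ in (i) holds in all of $\Pi$, and (i) follows. Part (ii) follows from (i), \eqref{class} and the description of $\Omega_\ep$.

For (iii), note that $F_{ab}F^{ab}=2|\mathbf B|^2$. In $\Omega_\ep$ we have $b>0$. In $\Pi\setminus\Omega_\ep$ we have $\nabla\psi\ne0$. On the axis $F$ is $2m\chi>0$ times the horizontal Euclidean area form.

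The first claim of (iv) follows from \eqref{sup}, \eqref{class}, \eqref{west}, \eqref{G12} and $m=O(1/L)$. For the second we use $\psi(p)=\sinh\xi$, $w(p)\to0$ and $v(p)=V(1)+O(1/L)$, together with \eqref{Vlim} and Proposition \ref{bal}.

For (v), subtract \eqref{eX} from \eqref{eW}. This gives $\dv(W\nabla\log N)=a|\nabla\psi|^2+\Theta H^2$, so
\begin{equation}\label{mass}
M=\frac12\int_\Pi\Big(W\frac{|\nabla\psi|^2}{X^2}+\Theta H^2\Big).
\end{equation}
The second term and the region $\Pi\setminus B$ contribute $O(L^{-2})$. In $B$ we have $W=1+O(\rho+1/L)$ and $|\nabla\psi|\le C/(Ld)$. By \eqref{ints}, $LM\to\pi\xi_*\tanh\xi_*=\frac\pi2\xi_*^2$.
\end{proof}

\section{Geons with Several Rings}

We now prove Theorem \ref{thm2}. The force of a ring on itself is of order $1/L$, and the force between two rings is of order $1/L^2$. Each ring can therefore be balanced by adjusting its own flux.

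Fix $\delta\in(0,1/4]$ such that the closed discs $\overline{B_{2\delta}(p_i)}$ are disjoint and lie in $\Pi$. Let $d$ be $\ep$ plus the distance to the points $(\pm r_i,0)$. In the definition of $[\,\cdot\,]_\gamma$ replace $B$ by the union of the discs $B^i=B_\delta(p_i)$. Lemma \ref{lin} holds with the same proof, with $C_0$ now depending on the radii. Lemma \ref{rad} holds in each $B_{2\delta}(p_i)$, for $2R\ep\le\rho\le\delta$. Near $p_i$ we write $\rho=|x-p_i|=\delta\ep^\tau$, and define $V_i$, $Z_i$ and $\mathcal N_i$ as before.

An admissible element now consists of one function $v$ and $n$ tuples $(U_i,E_i,Y_i,\eta_i,k_i)$, subject to \eqref{class}. The sources $S_1,S_2,S_4$ are the sums of the expressions \eqref{src2}, centered at the points $p_i$. Each tuple also defines $\omega_i$, $\kappa_i$ and $P_i$. We define $w,W,X,N,a$ as in Section 3. Then \eqref{west} holds with $\eta=\max_i\eta_i$.

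\begin{lemma}\label{flux2}
For each $i$ there is a unique even $\chi_i$ with $\|\chi_i\|_{5/2}<\infty$ such that $\Psi_i=r^2\chi_i$ solves $-\dv(a\nabla\Psi_i)=a(p_i)\omega_i^\ep$ in $\Pi$. It satisfies $\|\chi_i\|_{5/2}\le C$. Near $p_i$, estimate \eqref{Pcore} holds, and \eqref{Pneck} and \eqref{Pp} hold with $\kappa a(p)$ replaced by $r_i\kappa_ia(p_i)$. For $l\ne i$,
\begin{equation}\label{cross}
|\nabla\Psi_i|\le C\Big(\frac1{Ld}+|\log d|\Big)\ \text{ in }B^l,\qquad\Psi_i(p_l)=O(1).
\end{equation}
\end{lemma}

\begin{proof}
Existence and uniqueness are proved as in Lemma \ref{flux}. Let $A=1+\|\chi_i\|_{5/2}$. The derivation of \eqref{Pgrad} is local. It applies in $B^i$, and it applies in $B^l$ for $l\ne i$ with $\omega=0$ and $\kappa=0$. Summing over the discs gives $[T\chi_i]_{5/2}\le C+CA/L$, and hence $A\le C$.

The statements near $p_i$ follow as before, since $1/a=r_ie^{2V_i}+O(L^{-1/2})$ in $\mathcal N_i$. The gradient bound in \eqref{cross} is \eqref{Pgrad} together with \eqref{rad2}, for $\omega=0$. Integrating it along a radius of $B^l$ bounds $\Psi_i(p_l)$.
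\end{proof}

The matrix $(\Psi_i(p_l))$ thus has diagonal entries comparable to $L$ and bounded entries elsewhere. So there are unique numbers $m_i$, depending continuously on the admissible element, such that
\[
\psi=\sum_im_i\Psi_i\qquad\text{satisfies}\qquad\psi(p_l)=s_lr_lk_l\quad\text{for all }l .
\]
They obey
\begin{equation}\label{mi}
m_i=\frac{s_ir_ik_i}{\Psi_i(p_i)}\big(1+O(1/L)\big).
\end{equation}
Define $\tilde v$, $\mu$ and $\Phi$ by \eqref{vt}, \eqref{mut} and \eqref{Phi}. For each $i$ define $c_i$, $\vartheta_i$ and $(\tilde U_i,\tilde E_i,\tilde Y_i,\tilde\eta_i,\tilde k_i)$ as in Section 3, with $p,B,m,\Psi$ replaced by $p_i,B^i,m_i,\psi/m_i$.

\begin{proposition}\label{fix2}
Let $\Lambda=2\pi ne^2C_0\sinh^23+1$. For all small $\ep$ this map has a fixed point. At the fixed point $c_i=0$ for every $i$. As $\ep\to0^+$ we have $k_i\to\sinh\xi_*$, and \eqref{Vlim} and \eqref{ints} hold near each $p_i$ with $\xi=\xi_*$.
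\end{proposition}

\begin{proof}
By \eqref{mi} all the $|m_i|$ are comparable to $1/L$. By \eqref{cross}, the gradient of $\psi/m_i-\Psi_i$ is $O(1/(Ld))$ in $\mathcal N_i$ and in $B_{2R\ep}(p_i)$. This is within the errors allowed in \eqref{Pneck} and \eqref{Pcore}, so these estimates hold for $\psi/m_i$ as they do for $\Psi_i$.

In $\mathcal N_i$ we have $X=r_ie^{V_i}(1+o(1))$. The factors $r_i$ cancel, and \eqref{mi} gives
\[
L\rho|\nabla\psi|/X=k_ie^{V_i(\tau)}/Z_i+o(1)\quad\text{in }\mathcal N_i .
\]
Hence \eqref{en} holds near each $p_i$, and $L[\,|\nabla\psi|^2/X^2]\le2\pi ne^2\sinh^23+o(1)$.

These estimates, with $|\nabla\psi|\le C/(Ld)$, are all that the proofs of Proposition \ref{fix} and Lemma \ref{force} use about $\psi$. The first proof gives the fixed point. The second is local, and its expansion $\Phi=\partial v-\partial\mu+O(L^{-2})$ does not depend on the radius of the ring. It gives
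\[
Lc_i=\pi\xi_i(\xi_i-2\tanh\xi_i)+o(1),\qquad k_i=\sinh\xi_i .
\]
The argument of Proposition \ref{bal} now applies to each $i$ separately.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
At the fixed point, \eqref{eW}--\eqref{emu} hold, with constants $\lambda_i$ and $m_i$ in the $i$-th core. Lemma \ref{bianchi} is local, so
\[
0=c_i=-\frac{\vartheta_i}{\ep}\int_{B^i}m_iS_3 .
\]
The integral is positive for either sign of $m_i$. Hence every $\vartheta_i$ vanishes, and $\Phi$ is holomorphic in $\Pi$. The rest of the proof of Proposition \ref{rest} and the regularity part of Lemma \ref{reg} do not involve the number of cores. Define $b$ and $\sigma$ by \eqref{bsig} in each core, and $\alpha$ as before. As in the proof of Theorem \ref{thm1}, the pair \eqref{ans} is a magnetic geon.

Part (i) follows from $\|U_i-U_0\|_{\Lip}\le L^{-1/2}$. Part (ii) follows from Proposition \ref{fix2}. Part (iii) follows from \eqref{mass} and \eqref{ints}, since $W=r_i+O(\rho+1/L)$ in $B^i$.
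\end{proof}

\end{document}
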